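# Branched circle packings in the disc, the plane, and the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Dubejko's branched uniformization theorem for circle packings in the two directions he left open. For triangulations of the open disc we remove the bounded degree hypothesis from the existence statement. Uniqueness then persists in the unit disc, but we show that it fails in the plane. For triangulations of the sphere we compute, under a condition on the lengths of cycles, the algebraic number of packings with a prescribed branch set. For simple, non-adjacent branch vertices it is a Catalan number. This yields discrete rational functions that need be neither polynomial nor symmetric.

## Introduction

Let $K$ be a bounded degree triangulation of a disc. Dubejko [D] proved that either all branch structures for $K$ are realized by packings that properly cover the unit disc $\mathbf D$ (Bl-packings), or all are realized by packings that properly cover $\mathbf C$ (Pl-packings). In both cases the branch set determines the packing up to automorphisms. He expected the same without the degree bound [D, Remark 4.3]. That is known in the absence of branching, by Schramm [Sc] and He and Schramm [HSc], and for complexes with boundary [D].

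We settle the remaining case, that of open discs. Existence always holds, and so does uniqueness of Bl-packings (Theorem 2.3). Uniqueness of Pl-packings, proved for bounded degree in [D3], is false in general, even with one branch vertex (Theorem 3.1).

Most of the paper concerns the sphere, the case missing from [D] (see Remark 4.2 there). Bowers and Stephenson [BoSt] proved existence and uniqueness when one vertex carries half of the branching. The other constructions we know of rely on special symmetries, and the general problem is posed in [ACSt], [C], and [St].

Under a spherical version of the branch structure inequality we count the packings with signs (Theorem 4.3). If moreover each branch vertex has at most one branched neighbor, this gives a necessary and sufficient condition for existence (Corollary 4.4). The existence theorem of [BoSt] for tangency packings also follows. Proposition 4.5 shows that the constant in the inequality and the bound of one branched neighbor are sharp, and that uniqueness fails in every degree $d\ge3$.

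Like Koebe [K], we obtain packings as limits of circle domains. The count for circle domains is derived in Section 5 from Scherbak's count of rational functions [S], which extends Goldberg's [G]. The passage to the limit occupies the last section.

## 1. Preliminaries

Complexes are oriented, locally finite, simplicial triangulations of a disc or of the sphere, with vertex set $V$ and edge set $E$. A *cycle* $\Gamma$ is a simple closed edge path, and $|\Gamma|$ is its length. We record a branch set as a finitely supported function $k:V\to\{0,1,\dots\}$, the angle sum at an interior vertex $v$ being $2\pi(k(v)+1)$. Put $k(A)=\sum_{v\in A}k(v)$ and $|k|=k(V)$.

For a disc, $k$ is a *branch structure* if it vanishes on the boundary and $|\Gamma|\ge3+2k(\text{inside of }\Gamma)$ for every cycle. The branch set of a planar packing always satisfies this inequality [D1].

The *carrier map* $S$ of a planar packing sends vertices to centers and is affine on faces. It is open, so it maps a finite subdisc into the convex hull of the image of its boundary. A *Bl-packing* lies in $\overline{\mathbf D}$, does not accumulate in $\mathbf D$, and has horocycles at its boundary vertices. A *Pl-packing* is one whose simplicial map from a univalent packing with carrier $\mathbf C$ is a homeomorphism of $\mathbf C$ followed by a polynomial.

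Let $L_m$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $m$. Let $N(k)$ be the multiplicity of $L_0$ in $\bigotimes_vL_{k(v)}$, with $N(k)=0$ if $k$ takes a negative value. For $k\ge0$ we have $N(k)>0$ exactly when $|k|$ is even and $\max k\le|k|/2$.

We use the following results.

**(A)** ([D1]; [D, Proposition 2.2].) Each branch structure $k$ on a finite disc triangulation is realized by a Bl-packing. Its carrier map has valence at most $1+|k|$. The map from the univalent Bl-packing that is Möbius on interstices, and is extended radially to the discs, is a proper branched covering $\mathbf D\to\mathbf D$ of degree $1+|k|$.

**(B)** ([HSc].) A triangulation of an open disc has a univalent packing with carrier $\mathbf D$ or one with carrier $\mathbf C$, but not both. It is called *hyperbolic* or *parabolic* accordingly.

**(C)** ([S].) Let $|k|=2d-2$. For generic points $z_v\in\mathbf C$ there are, up to Möbius postcomposition, exactly $N(k)$ rational functions of degree $d$ with local degree $k(v)+1$ at each $z_v$.

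A *spherical packing* for a triangulation of the sphere is a family of closed round discs $D_v\subset\hat{\mathbf C}$, externally tangent along edges. The three discs of a face bound two curvilinear triangles. The one around which they appear in positive order is the *interstice* of the face. The interstice arcs on $\partial D_v$ fit together into a loop winding $k(v)+1$ times, and this defines the branch set $k$. The definition is invariant under $G=\mathrm{PSL}_2(\mathbf C)$.

Gluing the interstices to $(k(v)+1)$-fold covers of the $D_v$, branched at their spherical centers, gives a branched covering of the sphere by a sphere. Its degree $d$ satisfies
$$|k|=2d-2,\qquad k(u)+k(v)\le d-1\quad\text{for all }uv\in E.\tag{1.1}$$
The equality is the Riemann–Hurwitz formula. The inequality holds because the point $D_u\cap D_v$ has at least $k(u)+k(v)+1$ preimages.

## 2. Bl-packings and Pl-packings of unbounded degree

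We start with a form of the Discrete Schwarz Lemma (cf. [DSt]). As in He [H], discs may cross the reference circle. For an open disc $\Delta$ and a closed disc $D\subset\Delta$ of hyperbolic radius $r$, put $\tau_\Delta(D)=\tanh(r/2)$. Put $\tau_\Delta(D)=1$ if $D\not\subset\Delta$.

**Lemma 2.1.** *Let $\{D_v\}$ and $\{D'_v\}$ be planar packings for $K$ with branch sets $k\ge k'$. Suppose that all $D_v$ lie in $\overline\Delta$, and that $\{v:D'_v\subset\Delta'\}$ is a finite set of interior vertices. Then $\tau_\Delta(D_v)\le\tau_{\Delta'}(D'_v)$ for all $v$.*

*Proof.* Otherwise the ratio of the two sides has a maximum $\lambda>1$, at an interior vertex $v$. We have $D_v\subset\Delta$, since $D_v$ is covered by triangles with vertices in $\Delta$. Map $\Delta$ and $\Delta'$ to $\mathbf D$ by Möbius transformations that center $D_v$ and $D'_v$ at $0$. Their radii become $\tau$ and $\tau/\lambda$.

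For a neighbor $D_u$ with $\tau_{\mathbf D}(D_u)=\sigma$, the ratio of Euclidean radii $r(v)/r(u)$ equals
$$\kappa(\tau,\sigma)=\frac{\tau/\sigma+\tau\sigma+2\tau^2}{1-\tau^2}.$$
This decreases in $\sigma\in(0,1]$. For a neighbor leaving $\overline{\mathbf D}$, the signed ratio lies in $(-1,\kappa(\tau,1))$. Hence the corresponding ratio in the second packing is at most $\kappa(\tau/\lambda,\sigma/\lambda)<\kappa(\tau,\sigma)$.

Consecutive neighbors with ratios $\kappa_1,\kappa_2$ subtend an arc $\theta$ with $\sin^2(\theta/2)=(1+\kappa_1)^{-1}(1+\kappa_2)^{-1}$, and $\theta<\pi$ in the first packing. So every arc at $v$ is strictly larger in the second packing. This contradicts $k(v)\ge k'(v)$. ∎

Now let $K$ triangulate an open disc, let $k$ be a branch structure, and put $b=1+|k|$. Exhaust $K$ by finite triangulated discs $K_n$. Choose $K_1$ so that a connected set of its interior vertices contains a vertex $v_0$ and the support of $k$. Let $Q_n$ be the Bl-packing for $K_n$ with branch set $k$ and with $v_0$ centered at $0$. Write $r_n$ for its radii.

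**Lemma 2.2.** *For adjacent $v,w$, the ratio $r_n(w)/r_n(v)$ is bounded away from zero.*

*Proof.* Suppose it tends to zero along a subsequence. Rescale so that $r_n(v)=1$ and $w$ is centered at $0$. We may assume that every radius converges in $[0,\infty]$. Let $A$ be the component of $\{u:r_n(u)\to0\}$ containing $w$. The center of each vertex of $A$ tends to $0$.

Suppose $A$ is finite and meets $m$ faces. In each such face the angles at vertices of $A$ add up to $\pi$ in the limit. But for each large $n$ their total is the constant $2\pi\sum_{u\in A}(1+k(u))$. This constant is less than $m\pi$, because one of the faces contains $v\notin A$. So $A$ is infinite.

Let $B$ be the set of vertices outside $A$ adjacent to $A$. The disc of each of them has radius bounded below and distance to $0$ tending to zero. It therefore eventually covers almost half of a sufficiently small disc about $0$. By (A), $B$ has at most $2b$ elements.

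Take a finite subdisc containing $B$ in its interior. The vertices not interior to it form a connected set that meets $A$ and misses $B$, and so lies in $A$. By the convex hull property the center of $v\in B$ tends to $0$. This is absurd, since its modulus exceeds $1$. ∎

**Theorem 2.3.** *Let $K$ be any triangulation of an open disc and $k$ a branch structure.*

1. *If $K$ is hyperbolic, $k$ is realized by a Bl-packing, unique up to automorphisms of $\mathbf D$, and by no packing whose carrier map is proper onto $\mathbf C$.*
2. *If $K$ is parabolic, $k$ is realized by a Pl-packing and by no Bl-packing.*

*Proof.* Given two Bl-packings, apply Lemma 2.1 with $\Delta=\mathbf D$, $\Delta'=s\mathbf D$, and let $s\uparrow1$. By symmetry their hyperbolic radii agree, which gives uniqueness. If the second packing is instead proper onto $\mathbf C$, letting $s\to\infty$ gives a contradiction. It remains to prove existence.

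We use the length–area method, as in [HSc]. Let $P$ be the packing in (B). The discs of a univalent packing met by a curve in its carrier form a connected set of vertices, since the discs around an interstice are pairwise adjacent. The same holds for curves in $\mathbf D$ and a finite univalent Bl-packing.

Given $\xi$, let $V_t$ consist of the vertices whose $P$-discs meet $\{|z-\xi|=t\}$. Let $l_v$ be the length of $\{t\in[R,2R]:v\in V_t\}$. Comparing areas gives $\sum l_v^2\le12R^2$. Hence for any weights $\lambda_v\ge0$,
$$\frac1R\int_R^{2R}\sum_{v\in V_t}\lambda_v\,dt\le\Big(12\sum_{l_v>0}\lambda_v^2\Big)^{1/2}.\tag{2.1}$$

*Parabolic case.* Rescale $Q_n$ so that $r_n(v_0)=1$. By Lemma 2.2 a subsequence converges to a packing for $K$ with branch set $k$. Its carrier map $S$ has valence at most $b$, and its open discs cover no point more than $b$ times. So the spherical diameters $\lambda_v$ of the discs are square summable.

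Take $\xi=0$ in (2.1). The right side tends to zero as $R\to\infty$. Push suitable circles $|z|=t$ into the discs they meet, and then onto edges. This gives cycles $\Gamma_n$ bounding an exhaustion $W_n$ of $K$, with the spherical diameter of $S(\Gamma_n)$ tending to zero. By the convex hull property, $S(\Gamma_n)\to\infty$.

Given a closed disc about $0$, for large $n$ all its points therefore have the same number of preimages in $W_n$, counted with multiplicity. This number is nondecreasing and bounded, so it stabilizes. Thus $S$ is proper. By Stoilow's theorem, and because there is no proper holomorphic map $\mathbf D\to\mathbf C$, the limit is a Pl-packing.

*Hyperbolic case.* Compare $Q_n|_{K_1}$ with the univalent Bl-packing for $K_1$ by Lemma 2.1. This shows that the coverings $F_n$ of (A) have their critical values in a fixed disc $\{|z|\le\rho\}$, $\rho<1$. Fix $\eta\in(0,1-\rho)$. We claim that, outside a finite set of vertices independent of $n$, all centers of $Q_n$ have modulus at least $1-\eta$.

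Take $m>48b/\eta^2$. Only finitely many discs of $P$ exceed a given size, and these have positive distance from $\partial\mathbf D$. So we can choose $R_1>\dots>R_m$ such that, for each $\xi\in\partial\mathbf D$, no disc of $P$ meets two of the annuli $R_i\le|z-\xi|\le2R_i$, and the disc of $v_0$ lies in $|z-\xi|>2R_1$. For all but finitely many $v$, the $P$-disc of $v$ lies in $|z-\xi|<R_m$ for some $\xi\in\partial\mathbf D$. Fix such $v$ and $\xi$, and $n$ with $v\in K_n$.

Let $\lambda_u$ be the diameters in $Q_n$, and zero outside $K_n$. Then $\sum\lambda_u^2\le4b$. By (2.1), one of the annuli contains a circle with $\sum_{V_t}\lambda_u<\eta$. The set $V_t$ is connected and infinite, so each of its components in $K_n$ contains a boundary vertex. Its $Q_n$-discs therefore miss $\Delta=\{|z|<1-\eta\}$.

The set $F_n^{-1}(\Delta)$ is connected, because $\Delta$ contains all critical values. If $v$ had its $Q_n$-center in $\Delta$, a curve in $F_n^{-1}(\Delta)$ would give an edge path from $v_0$ to $v$ avoiding $V_t$. But $V_t$ separates these vertices. This proves the claim.

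By the claim and Lemma 2.2, $r_n(v_0)$ is bounded below. A subsequence of $Q_n$ thus converges to a packing with branch set $k$, and by the claim it is a Bl-packing. ∎

## 3. Non-uniqueness of Pl-packings

**Theorem 3.1.** *There is a triangulation of the open disc carrying a continuum of pairwise non-similar Pl-packings with the same branch set. This branch set is supported at one vertex.*

*Proof.* Let $p$ be a large even integer. Put $n_0=0$ and $n_i=4^i$ for $i\ge1$. The vertices are $o$ and $x_n^j$, for $j\in\mathbf Z/p$ and $n\ge1$. Write $x^j_0=o$ and $w_i^j=x^j_{n_i}$. The faces are $(o,w_1^j,w_2^j)$ and, for $i\ge1$,
$$\begin{aligned}
&(x_n^j,x_{n+1}^j,w_i^j),\quad(x_n^j,x_{n+1}^j,w_{i+1}^{j+1})&&\text{if }n_{i-1}\le n\le n_i-2,\\
&(x_n^j,x_{n+1}^j,w_{i+2}^{j+1}),\quad(x_n^j,w_{i+1}^{j+1},w_{i+2}^{j+1})&&\text{if }n=n_i-1.
\end{aligned}$$

To see that this is an open disc, start from the star of $o$, which has $3p$ faces, and add the other faces in order of $n$. Before step $n$, where $n_{i-1}\le n<n_i$, the boundary cycle consists of the blocks $w_{i+1}^j,w_i^j,x_n^j$ in order of $j$. Step $n$ covers each $x_n^j$ by two faces and puts a new vertex in its place.

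Put $\varepsilon=\pi/(6p)$. Define radii by $r(o)=1$ and $r(x_{n+1}^j)=r(x_n^j)/(t_n^j)^2$, with unknowns $t_n^j\in[\varepsilon,9\varepsilon]$. For large $p$,
$$\varepsilon^{-n}\le r(x_n^j)\le\varepsilon^{-2n}.$$
All error terms below have absolute constants.

Call the first listed vertex of a face its *source*, and regard each of the other two angles as a flow from the source to that vertex. Each $x_n^j$ with $n\ge1$ is the source of exactly two faces. Its angle sum $\Theta$ therefore equals $2\pi$ plus inflow minus outflow. Hence
$$T_n^j:=\sum_{m=1}^n\big(\Theta(x_m^j)-2\pi\big)$$
is the net flow into $\{x_1^j,\dots,x_n^j\}$.

In a face with radii $a,b,c$, the angle $\theta$ at $b$ satisfies
$$\tan\frac\theta2=\sqrt{\frac ab}\,\sqrt{\frac c{a+b+c}}.$$
This gives the following estimates.

- Each angle flowing from $x_n^j$ to $x_{n+1}^j$ is $2t_n^j+O(\varepsilon^3)$.
- For each $i$, the flows from $x_m^j$, $n_{i-1}\le m\le n_i-2$, to $w_i^j$ total at most $2\sum_{s\ge2}(9\varepsilon)^s=O(\varepsilon^2)$. Apart from the flow out of $o$, they contribute to $T_n^j$ only when $n_{i-1}\le n<n_i$.
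- Each flow from $o$ to $w_1^j$ or $w_2^j$ is $O(\varepsilon^2)$.
- The flows from the $x_m^j$, $m\ge1$, to vertices with upper index $j+1$ total $O(\sum_i n_i\varepsilon^{n_i})=O(\varepsilon^4)$.

Consequently, with $c_n\in\{2,4\}$,
$$T_n^j=4t_0^j-c_nt_n^j+O(\varepsilon^2),\qquad \Theta(o)=3\pi p-4\sum_jt_0^j+O(\varepsilon).$$

Fix any $\lambda\in[2\varepsilon,4\varepsilon]$. Set $t_0^0=\lambda$, and set the other $t_0^j$ equal to one unknown $s\in[2\varepsilon,4\varepsilon]$. For large $p$, $T_n^j$ is positive when $t_n^j=\varepsilon$ and negative when $t_n^j=9\varepsilon$. Also $\Theta(o)-(3p-2)\pi$ is positive when $s=2\varepsilon$ and negative when $s=4\varepsilon$.

Freeze the unknowns with $n>M$. The Poincaré–Miranda theorem solves $\Theta(o)=(3p-2)\pi$ together with $T_n^j=0$ for $n\le M$. Each equation involves finitely many unknowns, so a diagonal limit as $M\to\infty$ solves them all. The resulting radii define a packing branched only at $o$, with order $3p/2-2$. Different $\lambda$ give different ratios $r(x_1^0)/r(o)$.

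All radii are at least $1$, so every face has inradius at least $1/\sqrt3$. Graph distance from $o$, extended affinely to faces, is then a proper Lipschitz function for the flat cone metric. The metric is therefore complete. Being simply connected with one cone point, of angle greater than $2\pi$, it is a Euclidean cone. So the carrier map is a homeomorphism onto $\mathbf C$ followed by $z^{3p/2-1}$. By Theorem 2.3(1) the complex is parabolic, and the packings are Pl-packings. ∎

## 4. Existence and properties of spherical packings

From now on $K$ triangulates the sphere. Write $\Gamma_+$ and $\Gamma_-$ for the sets of vertices strictly on the two sides of a cycle $\Gamma$.

**Definition 4.1.** A function $k:V\to\{0,1,\dots\}$ is *admissible* if $|k|=2d-2$ for an integer $d$, and every cycle satisfies
$$|\Gamma|\ \ge\ 3+2\min\Big\{k(\Gamma_+),\ k(\Gamma_-),\ d-1-\max_{v\in\Gamma}k(v)\Big\}.\tag{4.1}$$

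In particular, it suffices that each cycle satisfy the branch structure inequality for its less branched side.

Let $\mathcal D$ be the oriented 3-manifold of round discs. Consider the configurations in $\mathcal D^V$ for which the three discs of a fixed face, viewed as vectors in $\mathbf R^{3,1}$, have nonsingular Gram matrix. This open set contains all packings, and $G$ acts on it freely and properly. The quotient $X$ is an oriented manifold of dimension $3|V|-6=|E|$.

Define $\delta:X\to\mathbf R^E$ by letting $1+\delta_{uv}$ be the inversive distance of $D_u$ and $D_v$. Near a packing, $\delta_{uv}>0$ means that these discs are disjoint, and the zeros of $\delta$ are packings with the same branch set.

Let $Z(k)\subset X$ be the set of packings with branch set $k$. If it is compact, let $I(k)$ be the Brouwer degree of $\delta$ at $0$ on a small neighborhood of $Z(k)$. This is the *algebraic number* of packings, and it vanishes if there are none. For $j:E\to\{0,1,\dots\}$ put $\partial j(v)=\sum_{e\ni v}j(e)$. We identify subsets of $E$ with their indicator functions.

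The following is our key result. It is proved in Section 6.

**Lemma 4.2.** *There is an orientation of $\mathbf R^E$ with the following property. For every admissible $k$, the sets $Z(k-\partial j)$ are compact and*
$$N(k)=\sum_{j:\ \partial j\le k}I(k-\partial j).\tag{4.2}$$

Admissibility passes from $k$ to any $k-\partial j\ge0$. Indeed, $d$ decreases by $\sum_ej(e)$ and each $k(v)$ decreases by at most this amount.

**Theorem 4.3.** *If $k$ is admissible, the Möbius classes of spherical packings with branch set $k$ form a compact set, and their algebraic number is*
$$I(k)=\sum_{S\subset E}(-1)^{|S|}N(k-\partial S).\tag{4.3}$$
*A packing exists whenever this number is nonzero.*

*Proof.* Substitute (4.2) into the right side. The coefficient of $I(k-\partial j)$ is $\sum_{S\subset\operatorname{supp}j}(-1)^{|S|}$, which is $1$ for $j=0$ and $0$ otherwise. ∎

If no two branch vertices are adjacent, then $I(k)=N(k)$, the classical count. If they are also simple, this is the Catalan number $\frac1d\binom{2d-2}{d-1}$. For the tetrahedron with $k\equiv1$ the formula gives $2-6+3=-1$. The packing it detects is the mirror image of the univalent one.

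**Corollary 4.4.** *Let $k$ be admissible. Suppose that each branch vertex has at most one branched neighbor, or that $\max k=d-1$. Then a spherical packing with branch set $k$ exists if and only if $k(u)+k(v)\le d-1$ for every edge $uv$.*

*Proof.* Necessity is (1.1). Assume the inequality.

In the first case only edges with two branched ends contribute to (4.3), and these edges are disjoint. The Clebsch–Gordan rule gives $L_a\otimes L_b=L_{a+b}\oplus(L_{a-1}\otimes L_{b-1})$. So $I(k)=N(k^*)$, where $k^*$ merges each adjacent pair into one vertex of order $k(u)+k(v)$. This is positive because $\max k^*\le d-1$.

In the second case a vertex of order $d-1$ has no branched neighbor. All terms with $S\ne\emptyset$ then vanish, and $I(k)=N(k)=1$. ∎

The second case contains the tangency packings of [BoSt], since (4.1) imposes nothing on cycles through a vertex of order $d-1$. We collect our existence results as follows.

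**Uniformization.** *Let $K$ triangulate an open disc or the sphere, with no restriction on degrees. Exactly one of the following holds.*

1. *$K$ is hyperbolic. Every branch structure is realized by a Bl-packing, uniquely up to automorphisms of $\mathbf D$.*
2. *$K$ is parabolic. Every branch structure is realized by a Pl-packing.*
3. *$K$ is a sphere. Every admissible $k$ that satisfies (1.1), and in which each branch vertex has at most one branched neighbor, is realized by a spherical packing.*

*Uniqueness can fail in (2) and in (3).*

**Proposition 4.5.**

1. *Corollary 4.4 fails if $3$ is replaced by $2$ in (4.1).*
2. *It fails if two branched neighbors are allowed.*
3. *For each $d\ge3$ there are a complex and an admissible set of $2d-2$ simple, non-adjacent branch vertices realized by two packings that are not Möbius equivalent.*

*Proof.* We use edge parameters equivalent to those of [KMT] and [St]. For an edge $e=uv$, normalize $D_u=\{\operatorname{Im}z\le0\}$ and $D_v=\{\operatorname{Im}z\ge1\}$. The third discs of the two faces at $e$ touch $\mathbf R$ at points $x$ and $x'$, where the interstice at $x$ extends to the right. Put $s_e=x-x'$. This is symmetric in $u$ and $v$.

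Keep $D_u$ fixed. Represent the disc of diameter $b^{-2}$ touching it at $a/b$ by $\pm(a,b)$, and $\{\operatorname{Im}z\ge a^2\}$ by $\pm(a,0)$. The successive neighbors of $u$ give vectors $\xi_i$ with $\det(\xi_i,\xi_{i+1})=1$, which turn through $(k(u)+1)\pi$ in one circuit. The parameters of the edges at $u$ satisfy
$$s_i=\det(\xi_{i-1},\xi_{i+1}),\qquad s_is_{i+1}=1+\det(\xi_{i-1},\xi_{i+2}).$$
Thus at an unbranched vertex $s_i>0$, and $s_is_{i+1}>1$ if its degree is at least $4$. At a vertex of degree $6$ and order $1$ we have $\xi_{i+6}=\xi_i$, and so $s_is_{i+1}+s_{i+3}s_{i+4}=2$.

(1) Take the bipyramid over a $2d$-gon, $d\ge2$, with order $d-1$ at both poles. Only the equator violates (4.1), and it does so by $1$. In a packing, all $s_i$ at a pole would be positive. The $\xi_i$ would turn by less than $\pi$ every two steps, and so by less than $d\pi$ in all. Hence there is no packing.

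(2) Take a cycle $b_1b_2b_3b_4$. On each side of it place a cycle $a_1a_2a_3a_4$, with $a_i$ joined to $b_i$, to $b_{i+1}$, and to a central vertex. Let $k=1$ at the $b_i$ and $k=0$ elsewhere. Then $d=3$ and (1.1) holds. A cycle with branch vertices on both sides passes through two opposite $b_i$ and avoids the other two, so it has length at least $6$. Hence $k$ is admissible.

Suppose there is a packing, and multiply the positive numbers $s_e$ over the sixteen edges of type $ab$. Grouped by their $a$-ends, the factors have product greater than $1$. Grouped by their $b$-ends, they have product at most $1$, by the arithmetic–geometric mean inequality. This is a contradiction.

(3) Subdivide each face of the bipyramid over a $(2d-2)$-gon regularly into $m^2$ triangles, where $m$ is a large multiple of $3$. Put $k=1$ at the centers of the original northern faces. A cycle of length at most $2d$ has at most one branch vertex on its small side, and has length at least $6$ if it has one. So $k$ is admissible, and a packing exists.

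If it were unique, the rotation $\sigma$ of order $2d-2$ would be induced by a Möbius map of finite order, which we may take to be a rotation of the sphere. The associated covering would be equivariant. Its fiber through the north pole would be $\sigma$-invariant and have at most $d<2d-2$ points. It would therefore contain only poles of the bipyramid. These are unbranched, so $d\le2$, a contradiction. ∎

**Remark 4.6.** We do not characterize all spherical branch sets, because admissibility is not necessary. For example, two packings of degree $2$ can be joined along a face with unbranched vertices, and the resulting separating triangle violates (4.1). Nor does (4.3) decide existence in general when it vanishes.

## 5. Branched maps of circle domains

Write $\mathcal Sf$ for the Schwarzian derivative. If the Schwarzians of locally univalent functions converge locally uniformly, and their 2-jets at one point converge to a nondegenerate jet, then the functions converge to a locally univalent function. The following bound comes from a standard rescaling argument of Zalcman's type.

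**Lemma 5.1.** *If $f$ is meromorphic, locally univalent, and of valence at most $m$ in $\mathbf D$, then $|\mathcal Sf(0)|\le C(m)$.*

*Proof.* Suppose $|\mathcal Sf_n(0)|\to\infty$. Let $z_n$ maximize $(\frac12-|z|)^2|\mathcal Sf_n(z)|$ on $|z|\le\frac12$, and rescale about $z_n$ by $|\mathcal Sf_n(z_n)|^{-1/2}$. A subsequence of the new Schwarzians converges to a bounded entire function of modulus $1$ at $0$, hence to a nonzero constant. The normalized maps converge to a Möbius image of an exponential. This contradicts the valence bound. ∎

Let $|k|=2d-2$. A *$k$-map* is a pair $(\Omega,f)$ with these properties:

- $\Omega$ is a closed circle domain whose boundary circles are labelled by $V$;
- $f$ is meromorphic and locally univalent near $\Omega$;
- $f$ winds the circle labelled $v$ exactly $k(v)+1$ times around the boundary of a round disc $D_v$, and sends nearby interior points of $\Omega$ outside $D_v$.

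Capping the boundary circles with branched covers of the $D_v$ gives a covering of the sphere of degree $d$. So $f$ has valence at most $d$ on $\Omega$.

Identify pairs that differ by a Möbius change of the source, and topologize them by convergence of circles and functions. The discs $(D_v)\in\mathcal D^V$ are then local coordinates. Indeed, nearby circles pull back under $f$ to the boundary of a domain near $\Omega$. By Koebe's theorem this domain is conformally a circle domain, unique up to $G$ and depending continuously on the data. Every nearby pair $(\Omega',f')$ arises in this way, through the map $f^{-1}\circ f'$.

The group $G$ acts freely and properly by postcomposition. The quotient $M(k)$ is a manifold of dimension $|E|$, oriented in the same way as $X$. The space $M(0)$ is the connected moduli space of labelled circle domains. Forgetting $f$ defines $\Pi:M(k)\to M(0)$.

**Proposition 5.2.** *The map $\Pi$ is proper and has degree $N(k)$.*

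*Proof.* Suppose $\Omega_n\to\Omega$. By reflection, the $f_n$ extend to a fixed neighborhood of $\Omega$, where they are locally univalent and of bounded valence. By Lemma 5.1, a normalized subsequence converges to a $k$-map. So $\Pi$ is proper.

Let $\mathcal C$ be the space of labelled families of disjoint closed discs in $\mathbf C$. The pullback of $\Pi$ under $\mathcal C\to M(0)$ is a map $\Pi':M'\to\mathcal C$, where $M'$ consists of the pairs with $\infty\in\operatorname{int}\Omega$ and $f(z)=z+O(1/z)$. The $D_v$ are local coordinates on $M'$. On local $G$-orbits, $\Pi'$ is locally biholomorphic, so it preserves their orientation. Hence $\deg\Pi=\deg\Pi'$. We compute the latter at a family of very small discs.

Consider pairs $(z,f)$, where $f=z+O(1/z)$ is rational of degree $d$ and has local degree $k(v)+1$ at distinct points $z_v\in\mathbf C$. By the Riemann existence theorem, the values $w_v=f(z_v)$ are local holomorphic coordinates on this Hurwitz space. By (C) and Sard's theorem, the projection to $z$ has a regular value $z^0$ with exactly $N(k)$ preimages. Take a small closed coordinate ball $B$ about one of them, and write its points as $(z(w),f_w)$.

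For $w\in B$ and $r\in[0,\varepsilon]^V$, let $D_v$ have spherical center $w_v$ and radius $r_v$. Remove from the source the component of $f_w^{-1}(D_v)$ at $z_v(w)$, for each $v$, and apply the Koebe map normalized at $\infty$. For $r>0$ this gives a chart of $M'$, in which $\Pi'$ is
$$(w,r)\mapsto(c,\rho),$$
the centers and radii of the resulting circles. This map is continuous on $B\times[0,\varepsilon]^V$, by normality and the uniqueness in Koebe's theorem. Moreover $c(w,0)=z(w)$, and $\rho_v=0$ exactly when $r_v=0$.

Choose $\varepsilon$ small, and then $\eta$ small. The linear homotopy to $(z(w),r)$ avoids $(z^0;\eta,\dots,\eta)$ on the boundary of $B\times[0,\varepsilon]^V$. So each of the $N(k)$ disjoint charts contributes $+1$.

It remains to exclude other preimages. Let $(\Omega_n,f_n)\in M'$ have circles shrinking to the points $z_v^0$. By Lemma 5.1, a subsequence converges off these points to a locally univalent function $f$. It has finite valence, so it is rational. Let $m$ be its local degree at $z_v^0$, and let $\Delta$ be a small disc about $f(z_v^0)$. For large $n$ there is a Jordan curve about $z_v^0$ that $f_n$ maps $m$-to-one onto $\partial\Delta$.

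Keep the capped map inside this curve, and attach outside it an $m$-fold cover of $\hat{\mathbf C}\setminus\Delta$ branched at one point. The result has a degree $e$ with
$$e\ge\max\{m,k(v)+1\},\qquad 2e=m+k(v)+1.$$
Thus $e=m=k(v)+1$, and the inside of the curve maps into $\Delta$.

It follows that $f$ is one of our $N(k)$ functions and that $D_v$ shrinks to $f(z_v^0)$. Let $w^n$ be the centers of the discs of $f_n$. Outside the curves, $f_n$ and $f_{w^n}$ differ by a conformal map near the identity. Inside them, both are $m$-fold covers of $\Delta$ branched only over $w^n_v$. So $(\Omega_n,f_n)$ eventually lies in one of the charts. ∎

## 6. Proof of Lemma 4.2

Given $\ell\in(0,\infty)^E$, take for each face a right-angled hyperbolic hexagon whose alternate sides have the lengths $\ell_e$ of its three edges. Glue the hexagons along these sides. The result is a bordered surface with one boundary curve for each vertex. These are the standard coordinates on its Teichmüller space, so $(0,\infty)^E\to M(0)$ is a covering. Orient $\mathbf R^E$ so that this covering preserves orientation. Pulling back $\Pi$ gives the space of *marked* $k$-maps and a proper map
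$$\ell:\widetilde M(k)\to(0,\infty)^E\quad\text{of degree }N(k).$$

Apply the collar lemma [Bu] to the double of the surface. The side labelled $e=uv$ lies in a conformal rectangle $R_e=[0,L_e]\times[0,1]$, with coordinate $\zeta=x+iy$, whose horizontal sides lie on the boundary curves $u$ and $v$. These rectangles are disjoint, and $L_e\to\infty$ as $\ell_e\to0$.

As $\ell\to0$, each hexagon, placed in the hyperbolic plane, converges to an ideal triangle. The adjacent ends of the rectangles converge to its cusps, and their coordinates converge to Möbius functions of the coordinate in the hyperbolic plane.

We first construct $k$-maps from configurations near a packing. Let $k=k'+\partial j$. Suppose $P\in X$ is close to a point of $Z(k')$ and all $\delta_e(P)>0$. For a face $t=uvw$, the annulus between $D_u$ and $D_v$ is Möbius equivalent to a concentric one, so it has radial segments and an angular coordinate. Measure the angle from the segment bisecting $D_w$, in the direction in which the interstice of $t$ runs into its cusp. The segment at angle $\pi/2$ lies near that cusp.

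The three segments so obtained, together with arcs of the three circles, bound a hexagon $H_t$ close to the interstice. For faces $t,t'$ sharing $e$, join $H_t$ to $H_{t'}$ by the sector of the universal cover of the annulus whose angle is close to $\pi+2\pi j(e)$. This produces a marked $k$-map $\iota_j(P)$. The discs are local coordinates on both spaces, so $\iota_j$ is an orientation-preserving open embedding.

**Lemma 6.1.** *Let $k$ be admissible, and let $(\Omega_n,f_n)\in\widetilde M(k)$ satisfy $\ell\to0$. After passing to a subsequence, there is $j$ such that their disc configurations $P_n$ converge in $X$ to a point of $Z(k-\partial j)$, and $(\Omega_n,f_n)=\iota_j(P_n)$ for large $n$.*

*Proof.* We take subsequences freely and often omit $n$. The function $f_n$ extends by reflection. Lemma 5.1 bounds its Schwarzian near compact parts of each limiting triangle, including the sides, and on $1\le x\le L_e-1$ in each rectangle.

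*Step 1: the rectangles.* On $R_e$ the Schwarzian $q_n$ is real on the horizontal sides, so it extends with period $2i$. Its Fourier expansion gives
$$|q_n-c_n|\le C\big(e^{-\pi x}+e^{-\pi(L_e-x)}\big),\qquad c_n\in\mathbf R.\tag{6.1}$$
Assume $c_n\to-a^2/2$, where $a=a_e$.

Let $A_e(x)$ be the Möbius map with the same 2-jet at $0$ as $f_n(x+\zeta)$. Call a sequence $x_n$ *deep* if $x_n\to\infty$ and $L_e-x_n\to\infty$. For every deep sequence,
$$A_e(x_n)^{-1}f_n(x_n+\zeta)\longrightarrow g_a(\zeta)=\tfrac2a\tanh\tfrac{a\zeta}2,\qquad g_0(\zeta)=\zeta.\tag{6.2}$$
A nonzero imaginary $a$ would give infinite valence on $0<y<1$. So we may take $a\ge0$.

Let $o$ be the point at height $1$ above $0$ in the upper half-space $\mathbf H^3$, and put $o_e(x)=A_e(x)o$. In the same way define $A_t$ and $o_t=A_to$, using a convergent base point in the hexagon of the face $t$. The Schwarzian bounds have two consequences:

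- the path $o_e$ on $[1,L_e-1]$ is uniformly Lipschitz, and its ends are at bounded distance from the points $o_t$ of the two adjacent faces;
- for $v\in t$, the point $o_t$ is at bounded distance from the hyperbolic plane spanning $\partial D_v$.

Suppose $a>0$. Then $g_a(s+\zeta)$ is $g_a(\zeta)$ followed by a hyperbolic Möbius map of translation length $a|s|$. Fix $T$. By (6.2), for large $n$ and away from bounded end pieces,
$$\operatorname{dist}(o_e(x),o_e(x+s))\ge a|s|-1\qquad(|s|\le T).$$
In $\mathbf H^3$, a path that is a quasigeodesic with given constants on all intervals of a sufficiently large fixed length is a global quasigeodesic. It stays at bounded Hausdorff distance from the geodesic joining its ends [CDP, Ch. 3]. Thus $o_e$ is a quasigeodesic with constants independent of $n$.

*Step 2: the points $o_t$ stay at bounded mutual distance.* Suppose not. Project them all to the geodesic through two of them whose distance tends to infinity. Some gap between consecutive projections has length tending to infinity. Move its midpoint to $o$ and the geodesic to the vertical axis. Then each $o_t$ tends to $0$ or to $\infty$, and both limits occur.

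Direct the edges between the two kinds of faces so that the $0$-face is on the left. At each vertex as many such edges enter as leave. They therefore contain a directed cycle $\Gamma$. For $v\in\Gamma$, the plane spanning $\partial D_v$ has points tending to $0$ and points tending to $\infty$. So $D_v$ tends to a half-plane bounded by a line through $0$, that is, to a hemisphere.

Pull back the spherical metric by $f_n$. We claim that, for each $e\in\Gamma$, there are vertical crosscuts of $R_e$ whose total geodesic curvature tends to zero.

If $a_e>0$, the quasigeodesic $o_e$ passes at bounded distance from $o$, at a deep parameter $x_n$. So $f_n(x_n+\zeta)$ converges to a Möbius image of $g_a$. The limiting path stays near the vertical axis. With $x$ increasing toward the $\infty$-face, the limit must therefore be $ce^{a\zeta}$ for some $c\ne0$. Take the crosscut that this limit maps into the unit circle.

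If $a_e=0$, take any deep sequence and write $f_n(x_n+\zeta)=A_e(x_n)\phi_n(\zeta)$, where $\phi_n\to\zeta$. For some $b_n\in\mathbf C$ and $h_n>0$, the metric has density
$$\varrho=\frac{2h_n|\phi_n'|}{h_n^2+|\phi_n-b_n|^2},\qquad\text{so}\qquad|\partial_x\log\varrho|\le\Big|\frac{\phi_n''}{\phi_n'}\Big|+\frac{2|\phi_n'|}{|\phi_n-b_n|}.$$
One of the crosscuts $x=\pm R$ is at distance at least $R$ from $b_n$. Its total curvature $\int_0^1\partial_x\log\varrho\,dy$ has modulus at most $2/R+o(1)$. Letting $R\to\infty$ slowly proves the claim.

Cut $\Omega_n$ along these crosscuts and cap the circles of the vertices off $\Gamma$. We get two discs, each with $2|\Gamma|$ right angles. Their remaining sides lie over circles tending to great circles, with bounded multiplicity, so their total curvature also tends to zero. The Gauss–Bonnet formula gives
$$\text{Area}_\pm+\pi|\Gamma|+o(1)=2\pi\big(1+k(\Gamma_\pm)\big).$$
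Therefore
$$|\Gamma|\le2+2k(\Gamma_+)\quad\text{and}\quad|\Gamma|\le2+2k(\Gamma_-).\tag{6.3}$$

Next follow $\Gamma$ in the limiting picture. Each vertex gives a sector of angle $\pi$ at $0$. Each edge with $a_e>0$ gives, through $ce^{a_e\zeta}$, a sector of angle $a_e$ running counterclockwise from the preceding half-plane to the next. If $a_e=0$, the inversive distance of the two discs tends to $1$ by (6.2), so the two half-planes are complementary. The sectors thus fit together, and
$$\pi|\Gamma|+\sum_{e\in\Gamma}a_e=2\pi m$$
for an integer $m$. They cover a generic point $m$ times.

For $v\in\Gamma$, the cap over $D_v$ has $k(v)$ further sheets. All these preimages of a generic point of the limiting $D_v$ persist for large $n$. Hence $m+k(v)\le d$, and
$$|\Gamma|\le2m\le2+2\big(d-1-k(v)\big)\qquad(v\in\Gamma).\tag{6.4}$$
Inequalities (6.3) and (6.4) contradict (4.1).

*Step 3: the limit is a packing.* By Step 2 we can normalize so that all $A_t$ converge. Also every $a_e$ is zero, since otherwise the ends of the quasigeodesic $o_e$ would move apart.

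On each ideal triangle, $f_n$ converges to a locally univalent function. Its Schwarzian is real along the sides and, by (6.1), is $O(e^{-\pi x})\,d\zeta^2$ in each cusp. It doubles to a quadratic differential on the sphere with at most three poles, all simple. Such a differential vanishes, so the limit is Möbius.

The three discs of each face therefore converge to mutually externally tangent discs, and the ideal triangle maps onto their interstice. Hence $P_n$ converges to a packing. By the maximum principle we also have $q_n\to0$ uniformly on $1\le x\le L_e-1$.

*Step 4: the rectangles are sectors of annuli.* Fix $e=uv$, with $u$ on $y=0$. Let $J_u,J_v$ be the reflections in $\partial D_u,\partial D_v$. Their product is close to a unipotent element, so the principal logarithm defines
$$Y_n=\tfrac1{2i}\log(J_vJ_u)\in\mathfrak{sl}_2(\mathbf C).$$
This definition commutes with Möbius changes of coordinate. As a vector field, $Y_n$ is invariant under both reflections, so it is tangent to both circles. It converges to a nonzero nilpotent element.

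For any $x_n\in[2,L_e-2]$ we have $A_e(x_n)^{-1}f_n(x_n+\zeta)\to\zeta$. In this normalization $J_vJ_u$ tends to $\zeta\mapsto\zeta+2i$. Consequently $f_n^*Y_n=\psi_n\partial_\zeta$, where $\psi_n\to1$ uniformly on $[2,L_e-2]\times[0,1]$ and $\psi_n$ is real on the horizontal sides. In the conformal coordinate $\xi=\int_2^\zeta d\zeta/\psi_n$, these sides remain horizontal and
$$f_n=\exp(\xi Y_n)\,f_n(2).$$

Put $T_n=\xi(L_e-2)$, which is real and tends to infinity. Since $f_n$ has a nonconstant limit at both ends of the rectangle, $\exp(T_nY_n)$ is bounded. The eigenvalues $\pm\mu_n$ of $Y_n$ tend to zero. They are real or imaginary, since $Y_n$ is tangent to a circle. Now
$$\exp(T_nY_n)=\cosh(T_n\mu_n)\,\mathrm{Id}+\frac{\sinh(T_n\mu_n)}{\mu_n}\,Y_n.$$
Boundedness forces $\mu_n$ to be nonzero and imaginary, with $T_n|\mu_n|$ approaching the positive multiples of $\pi$.

So $Y_n$ generates rotations, and the two circles are distinct orbits. Hence $\delta_e(P_n)>0$. The rectangle winds around the annulus between the circles through the angle $2T_n|\mu_n|$. By the valence bound we may assume that this angle tends to $2\pi(1+j(e))$, for an integer $j(e)\ge0$.

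The two ends of this sector are at angle $o(1)$ from the third discs of the adjacent faces. Cut it along the radial segments at angle $\pi/2$ from those discs, one near each end. The middle part is a sector of angle $\pi+2\pi j(e)+o(1)$.

After doing this for all edges, the piece belonging to a face $t$ has its boundary mapped homeomorphically onto $\partial H_t$. It contains no critical point, so by Riemann–Hurwitz it maps homeomorphically onto $H_t$. Thus $(\Omega_n,f_n)=\iota_j(P_n)$. Counting windings shows that the limit packing has branch set $k-\partial j$. ∎

*Proof of Lemma 4.2.* For $P$ in a small neighborhood of a compact set of packings, with all $\delta_e(P)>0$, we have for each edge
$$\ell_e(\iota_j(P))\to0\iff\delta_e(P)\to0.\tag{6.5}$$
Indeed, if $\delta_e\to0$, the sector at $e$ doubles to an annulus of modulus tending to infinity, so $\ell_e\to0$. Conversely, if $\ell_e\to0$, then $L_e\to\infty$, while the image of $R_e$ has spherical area at most $4\pi d$. Some crosscut then has image of length tending to zero, so $\delta_e\to0$.

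To prove compactness, take a sequence in $Z(k)$. Shrink the discs of its terms by amounts tending to zero so fast that their images under $\iota_0$ satisfy $\ell\to0$. By Lemma 6.1, a subsequence converges to a packing. Branch sets are locally constant, so the limit lies in $Z(k)$. The same argument applies to each $k'=k-\partial j\ge0$, since it is admissible.

Choose small, relatively compact, open neighborhoods $U(k')$ of these sets. Take their closures disjoint and free of other zeros of $\delta$. Let $U^+(k')$ be the part where all $\delta_e>0$, and put $y=(\eta,\dots,\eta)$. By Lemma 6.1, for small $\eta$ the open sets $\iota_j(U^+(k-\partial j))$ cover $\ell^{-1}(y)$.

These sets are disjoint. If $\iota_j(P)=\iota_{j'}(P')$, then $P=P'$. Lift the marked isomorphism to the universal covers. Choose a tripod in $H_t$ with feet on its three circles. The image of its copy in the first surface and its copy in the second have feet on the same three boundary lines, so they intersect. They are lifts of one tripod under a locally injective map, so they coincide. The isomorphism therefore matches the hexagons, and hence the sectors. Thus $j=j'$.

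Finally, consider the homotopy $(1-s)\delta+s\,\ell\circ\iota_j$ on $U^+(k')$, where $k'=k-\partial j$. Both maps have positive coordinates. By (6.5), the preimages of $y$ stay away from the sets $\{\delta_e=0\}$. For small $\eta$ they also stay away from $\partial U(k')$, near which some $\delta_e$, and hence $\ell_e$, is bounded below. It follows that
$$\deg(\ell\circ\iota_j,U^+(k'),y)=\deg(\delta,U(k'),y)=I(k').$$
The sum over $j$ is the degree of $\ell$, which is $N(k)$. This is (4.2). ∎
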